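\documentclass[11pt]{article}
\usepackage[textwidth=160mm,textheight=220mm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{\bfseries Global boundedness in a chemo-repulsion system with sensitivities of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\textbf{Abstract.} We consider the planar fully parabolic chemo-repulsion system with source $au-bu^2$ and sensitivity $\chi(v)\ge0$. Li, Liu and Mei proved global boundedness for a class of sensitivities of at most double-exponential growth. We remove the restriction on growth. All solutions are global and bounded provided that a bounded transform of $\chi$ has variation $O(e^{bk})$ on some sequence of intervals $[k,k+1]$ with $k\to\infty$. This contains both hypotheses of the earlier theorem and covers every monotone sensitivity. The proof shows that the signal cannot cross certain levels, by combining an energy with a singular weight and a local entropy estimate that is uniform in the size of $\chi$.

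\textbf{Keywords.} Chemo-repulsion, boundedness, signal-dependent sensitivity, logistic source

\textbf{AMS (2020) Subject Classification.} 35K51, 35A01, 35B45, 92C17
\end{quote}

\tableofcontents

\section{Introduction and main result}
\subsection{Model and motivation}
Let $\Omega\subset\mathbb R^2$ be a smoothly bounded domain and let $a,b>0$. The system
\begin{equation}\label{model}
\begin{cases}
u_t=\Delta u+\nabla\cdot(u\chi(v)\nabla v)+au-bu^2,&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,&x\in\Omega,
\end{cases}
\end{equation}
with $\chi\ge0$ describes cells of density $u$ that avoid a signal $v$ which they secrete. The logistic term bounds $u$ in $L^2$ of space and time. In the plane this just fails to bound $v$, so the size of $\chi(v)$ is not known in advance.

Li, Liu and Mei \cite[Theorem 1.1]{LLM} proved that all solutions are global and bounded if
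\begin{equation}\label{old}
\chi(s)\le Ce^{bs}\ \text{ for all }s\ge0,\qquad\text{or}\qquad
|\chi'(s)|\le Ce^{\frac{bs}2}(1+\chi(s))\ \text{ for all }s\ge0.
\end{equation}
Either condition forces $\chi(s)\le\exp\{C'e^{bs/2}\}$. This leaves a natural question: \emph{is any upper bound on the strength of the repulsion needed?} We show that none is needed, unless $\chi$ also oscillates very rapidly at all high levels.

\subsection{Research background}
\emph{Models with a logistic source.} For constant sensitivity, planar boundedness goes back to Osaki, Tsujikawa, Yagi and Mimura \cite{OTYM}. Winkler \cite{W} allowed bounded sensitivities with bounded derivative. Repulsive sensitivities of polynomial growth were treated by Li and Liu, as described in \cite[Section 1.1]{LLM}. The theorem of \cite{LLM} is the strongest result for \eqref{model} known to us. It rests on energies with exponential and double-exponential weights, and those of its estimates that hold for all $\chi\ge0$ are our starting point.

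\emph{Models without a source.} For constant $\chi>0$, Cie\'slak, Lauren\c{c}ot and Morales-Rodrigo \cite{CLM} obtained planar boundedness from the Lyapunov functional $\io u\log u+\frac\chi2\io|\nabla v|^2$. Jiang \cite{J} treated logarithmic repulsion. For attraction, Ahn and Hwang \cite{AH} recently proved planar boundedness whenever the sensitivity tends to zero at infinity, by studying the first point at which the density reaches a high level. Results without growth restrictions are known when the cell equation has the form $u_t=\Delta(u\gamma(v))$. They use a comparison structure that \eqref{model} lacks; see \cite[Section 1.2]{LLM}.

\subsection{Main result and proof strategy}
Throughout the paper,
\begin{equation}\label{data}
0\le u_0\in C^0(\overline\Omega),\qquad 0\le v_0\in W^{1,\infty}(\Omega),\qquad 0\le\chi\in C^2([0,\infty)).
\end{equation}
Put $\theta=10^{-4}$. For $A\ge1$ we define the locally Lipschitz function
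\[
g_A(s)=\max\Bigl\{1,\frac{\chi(s)}{Ae^{bs}}\Bigr\}^{-\theta}.
\]
Its values lie in $(0,1]$, however fast $\chi$ grows.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^2$ be a smoothly bounded domain, let $a,b>0$, and assume \eqref{data}. Suppose that for some $A\ge1$,
\begin{equation}\label{hyp}
\liminf_{k\to\infty}\ e^{-bk}\int_k^{k+1}|g_A'(s)|\,ds<\infty.
\end{equation}
Then \eqref{model} has a unique global nonnegative classical solution, and
\begin{equation}\label{bounded}
\sup_{t\ge0}\bigl(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{W^{1,\infty}(\Omega)}\bigr)<\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{main} holds if there are $C>0$ and $k_j\to\infty$ such that each interval $[k_j,k_j+1]$ has one of the following properties.
\begin{enumerate}
\item[\rm(i)] $\chi(s)\le Ce^{bs}$ on the interval.
\item[\rm(ii)] $\chi'(s)\ge-Ce^{bs}(1+\chi(s))$ on the interval.
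\item[\rm(iii)] $\chi'(s)\le Ce^{bs}(1+\chi(s))$ on the interval.
\item[\rm(iv)] The interval splits into at most $Ce^{bk_j}$ subintervals on which $\chi$ is monotone.
\end{enumerate}
In particular, it holds for every $\chi$ that is eventually monotone.
\end{corollary}

\begin{remark}
Cases (i) and (iii) contain the two conditions in \eqref{old}. Cases (ii) and (iv) put no limit on growth. They include $\chi(s)=\exp\exp\exp s$, and $\chi(s)=\Gamma(s)(2+\sin e^{bs})$ for any nondecreasing $0\le\Gamma\in C^2$. The sequence $k_j$ may be arbitrarily sparse, and between the intervals only \eqref{data} is required.
\end{remark}

\begin{remark}
Whether \eqref{data} alone implies \eqref{bounded} is not decided here. It was left open in \cite{LLM} whether $\chi(s)\le Ce^{\kappa s}$ suffices when $\kappa>b$. By Corollary \ref{cor}, a counterexample to either statement would need more than $Ce^{bk}$ intervals of monotonicity in $[k,k+1]$, for every $C$ and all large $k$. The function $e^{2bs}(2+\sin e^{2bs})$ is an example that Theorem \ref{main} does not cover. The value of $\theta$ and the decimal exponents below are not optimized.
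\end{remark}

\textbf{Difficulties and proof strategy.}
It is enough to bound $v$. A global energy involves $\chi$ at every level, so we work instead just below a single level $K$. Suppose that $v$ is unbounded. A maximal function argument gives many levels $K$ such that $\chi$ is close to a constant $\Lambda$ just below $K$, and such that the dissipation in the layer $\{K-\omega\le v\le K\}$ is $O(\omega)$. No upper bound for $\Lambda$ is available.

We first find one such $K$ for which the Dirichlet integral over a layer of width $\delta$, restricted to a wide range of sizes of $|\nabla v|$, is much smaller than $\delta^2$. For this we use a version of $\io(K+\delta-v)^{-8/5}|\nabla v|^2$. This quantity drops each time $K$ is raised, and the sum of the drops is controlled. Gaining a good term by moving a weight is an idea taken from \cite{LLM}. The singular weight is of Bernstein type, and its dissipation is found by systematic integration by parts in the manner of \cite{JM}.

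We then look at a point where $v$ first reaches $K$. Smallness of the Dirichlet integral means that $K-v$ needs many dyadic scales to decrease by half as this point is approached. Over that many scales, a local entropy estimate reduces the Dirichlet integral further, uniformly in $\Lambda$. This estimate uses the cancellation from \cite{CLM}, localized in the spirit of \cite{NSS}. Repeating the two steps shows that $K-v$ tends to zero too slowly for a smooth function.

Section \ref{s2} collects basic estimates, and Section \ref{s3} selects the levels. The two energy estimates are proved in Sections \ref{s4} and \ref{s5}, and are combined in Section \ref{s6}.

\section{Preliminaries}\label{s2}
The first lemma is quoted from \cite[Lemmas 2.1, 2.6, 3.1 and Theorem 1.1(i)]{LLM}.

\begin{lemma}\label{known}
Assume \eqref{data}. Then \eqref{model} has a unique maximal nonnegative classical solution, defined on an interval $[0,T_{\max})$. With $\tau=\min\{1,\frac12T_{\max}\}$, it satisfies
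\begin{gather}
\sup_{0<t<T_{\max}}\io\bigl(ue^{bv}+e^{bv}|\nabla v|^2+e^{2bv}\bigr)<\infty,\label{k1}\\
\sup_{0<t<T_{\max}-\tau}\int_t^{t+\tau}\!\!\io\bigl(e^{bv}|\Delta v|^2+u\chi(v)e^{bv}|\nabla v|^2+e^{2bv}|\nabla v|^4\bigr)<\infty.\label{k2}
\end{gather}
If $\chi$ is bounded, then $T_{\max}=\infty$ and \eqref{bounded} holds.
\end{lemma}

By Schauder theory, $D^3v$ and $\nabla v_t$ are continuous on $\overline\Omega\times(0,T_{\max})$. If $u_0\not\equiv0$, then $u>0$ on this set by the strong maximum principle.

\begin{lemma}\label{tail}
There is $C>0$ such that for all $k\ge0$ and $0<t<T_{\max}-\tau$,
\[
\int_t^{t+\tau}\!\!\io e^{bv}|D^2v|^2\le C,\qquad \int_t^{t+\tau}\!\!\int_{\{v\ge k\}}u^2\le Ce^{-bk}.
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{k2} and the Neumann estimate $\|D^2f\|_{L^2}\le C\|\Delta f\|_{L^2}$ for $f=e^{bv/2}$. For any smooth $w=w(v)$, integration by parts as in \cite[Lemma 4.1]{LLM} gives
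\begin{align*}
\ddt\io\bigl(uw+w'|\nabla v|^2\bigr)+\io u^2(bw-w')
={}&-2\io w'|\Delta v|^2-\io w''|\nabla v|^2\Delta v+\io u(aw-vw')\\
&-\io\bigl(2w'+vw''+u\chi(v)w'\bigr)|\nabla v|^2.
\end{align*}
Take $w(s)=e^{bk}\log(1+e^{b(s-k)})$. Then $0\le w^{(j)}\le b^je^{bs}$ for $j=0,1,2$. Also $bw-w'\ge0$ everywhere, and $bw-w'\ge b(\log2-\frac12)e^{bk}$ for $s\ge k$. Integrating in time and using \eqref{k1} and \eqref{k2} proves the second bound.
\end{proof}

We also need some standard inequalities. If $\partial_\nu v=0$ and $f\in W^{1,1}(\Omega)$, then
\begin{equation}\label{trace}
\partial_\nu|\nabla v|^2\le C|\nabla v|^2\ \text{ on }\partial\Omega,\qquad \int_{\partial\Omega}|f|\le C\io(|f|+|\nabla f|);
\end{equation}
see \cite[Lemma 4.2]{MS} for the first. Given $x_0\in\overline\Omega$ and a time $T$, write
\[
B_r=\Omega\cap B(x_0,r),\qquad Q_r=B_r\times[T-r^2,T].
\]
There is $r_\Omega\in(0,1]$ such that for $r\le r_\Omega$ the set $B_r$ is star-shaped with respect to a disc of radius $r/4$. Hence, with constants independent of $x_0$ and $r\le r_\Omega$,
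\begin{gather}
\Bigl(\fint_{B_r}\Bigl|f-\fint_{B_r}f\Bigr|^q\Bigr)^{1/q}\le C_qr\Bigl(\fint_{B_r}|\nabla f|^p\Bigr)^{1/p},\qquad 2\le q<\infty,\quad p=\frac{2q}{q+2},\label{SP}\\
\int_{B_r}f^4\le C\int_{B_r}f^2\int_{B_r}\bigl(|\nabla f|^2+r^{-2}f^2\bigr).\label{Lad}
\end{gather}
Finally, let $2r\le r_\Omega$ and $\beta\ge0$. If $z\ge0$ satisfies $z_t-\Delta z\le\beta$ in $Q_{2r}$ and $\partial_\nu z=0$ on $\partial\Omega$, then
\begin{equation}\label{moser}
\sup_{Q_r}z\le C\Bigl(\fint_{Q_{2r}}z^2\Bigr)^{1/2}+4\beta r^2.
\end{equation}
This is Moser's local bound \cite{M} for the subsolution $(z-\beta(t-T+4r^2))_+$. The Neumann condition removes all boundary terms from its proof.

\section{Choice of the levels}\label{s3}
From now on we assume \eqref{hyp}, write $g=g_A$, and \emph{suppose that $v$ is unbounded on $\Omega\times(0,T_{\max})$}. In particular $u_0\not\equiv0$. This assumption is refuted in Section \ref{s6}.

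We first fix a small number $\delta_0>0$ and then a large level $k$. The constants $C,c>0$ may depend on $\Omega$, $a$, $b$, $A$, the limit in \eqref{hyp} and the bounds of Section \ref{s2}. They never depend on $\delta_0$, on $k$, or on the levels, radii and weights chosen later. Inequalities that hold once $\delta_0$ is small and $k$ is large in terms of these constants are used without comment. We fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$.

\begin{lemma}\label{window}
There are arbitrarily large $k$, and times $0<t_0<t^*<T_{\max}$ with $t^*-t_0\le\tau$, such that $\max v(\cdot,t_0)<k$, $\max v(\cdot,t^*)>k+1$, and
\[
\int_k^{k+1}|g'|\le Ce^{bk},\qquad \int_{t_0}^{t^*}\!\!\int_{\{k\le v\le k+1\}}|D^2v|^2\le\delta_0^4e^{-bk}.
\]
\end{lemma}
\begin{proof}
By \eqref{k1}, Lemma \ref{tail} and the embedding $H^2\subset L^\infty$, every time interval of length $\tau$ contains a time at which $v\le C$. By \eqref{hyp} we can choose $n$ disjoint, arbitrarily high intervals $[k,k+1]$ on which the first inequality holds. Choose $t^*>\tau$ such that $\max v(\cdot,t^*)$ lies above all of them, and then $t_0\in(t^*-\tau,t^*)$ with $v(\cdot,t_0)\le C$. By Lemma \ref{tail}, one of the intervals satisfies the second inequality with $C/n$ in place of $\delta_0^4$. It remains to take $n$ large.
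\end{proof}

Put $\lambda=e^{bk}$. We \emph{replace $u$, $v$, $\chi(s)$, $g(s)$ by $\lambda u$, $\lambda v$, $\lambda^{-1}\chi(s/\lambda)$, $g(s/\lambda)$}, keeping the same letters. The new functions solve \eqref{model} with damping coefficient $b/\lambda$, of which only the sign will be used. The interval $[k,k+1]$ becomes an interval $J\subset[0,\lambda^2]$ of length $\lambda$. By \eqref{k1},
\begin{equation}\label{mass}
\int_{\{v(t)\in J\}}u(t)\le C,\qquad |\{v(t)\in J\}|\le C\lambda^{-2}.
\end{equation}
Define a measure on $J$ by
\[
\mu(E)=\int_E|g'|+\int_{t_0}^{t^*}\!\!\int_{\{v\in E\}}\bigl(u^2+v^2+u\chi(v)|\nabla v|^2+\delta_0^{-4}|D^2v|^2\bigr).
\]
The rescaling multiplies each term of the double integral by $\lambda^2$. Thus Lemmas \ref{known}, \ref{tail} and \ref{window} give $\mu(J)\le C\lambda$. Note that $\mu$ also controls $v_t^2=(\Delta v-v+u)^2$.

\begin{lemma}\label{levels}
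There are $\delta\in(0,\delta_0]$ and $K_*\in J$ with the following property. Put $h=\delta^{0.002}$. There is a set $G\subset[K_*-h,K_*]$ with $K_*\in G$ and $|G|\ge h/2$ such that every $K\in G$ satisfies $[K-\lambda/2,K]\subset J$ and
\begin{equation}\label{mu}
\mu([K-Z,K])\le CZ\qquad(0<Z\le\lambda/2).
\end{equation}
Moreover, for each $K\in G$ there is $\Lambda_K\ge1$ such that for $K-2h\le s\le K$,
\begin{equation}\label{chi}
\chi(s)\le2\Lambda_K,\qquad \Lambda_K\le2\chi(s)+C,\qquad |\chi(s)-\Lambda_K|\le C+\Lambda_K\frac{K-s}h.
\end{equation}
If $\delta<\delta_0$, then $\frac12\delta^{-10}\le\Lambda_K\le2\delta^{-10}$ and \eqref{chi} holds with $C=0$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the centered Hardy--Littlewood maximal operator on $\mathbb R$, and put $S=\{\mathcal M\mu>C_0\}$ and $S'=\{\mathcal M\mathbf 1_S>\frac14\}$. The weak $(1,1)$ inequality gives $|S|+|S'|\le C\lambda/C_0$. For a large constant $C_0$ we can therefore choose $K_*\notin S\cup S'$ in the top quarter of $J$. Set
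\[
\hat\chi(s)=\max\{\chi(s),Ae^{b(s/\lambda-k)}\}=Ae^{b(s/\lambda-k)}g(s)^{-1/\theta},
\qquad \delta=\min\{\delta_0,\hat\chi(K_*)^{-1/10}\},
\]
and let $G=[K_*-h,K_*]\setminus S$ and $\Lambda_K=\hat\chi(K)$. Then $|G|\ge h/2$ and \eqref{mu} holds.

On $J$ we have $\hat\chi\ge1$ and $0\le\hat\chi-\chi\le Ae^b$. Also $g(K_*)\ge\hat\chi(K_*)^{-\theta}\ge\delta^{0.001}$. By \eqref{mu} for $K_*$, it follows that $g\ge\frac12\delta^{0.001}$ on $[K_*-3h,K_*]$. Hence \eqref{mu} gives, for $K\in G$ and $K_*-3h\le s\le K$,
\[
|\log\hat\chi(s)-\log\hat\chi(K)|\le C\delta^{-0.001}(K-s)\le\frac{K-s}{6h}\le\frac12.
\]
This proves \eqref{chi}. If $\delta<\delta_0$, then $\hat\chi(K_*)=\delta^{-10}$. In that case $Ae^b<\frac12\delta^{-10}\le\hat\chi\le2\delta^{-10}$ on $[K_*-3h,K_*]$, and so $\hat\chi=\chi$ there.
\end{proof}

For $K\in G$, let $T_K\in(t_0,t^*)$ be the first time after $t_0$ at which $\max v=K$. Whenever $K$ is fixed we write
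\[
z=K-v,
\]
so that $z\ge0$ on $\overline\Omega\times[t_0,T_K]$ and $z(\cdot,t_0)>\lambda/2$.

\begin{lemma}\label{layer}
For $K\in G$, $t\in[t_0,T_K]$ and $0<Z\le\lambda/8$,
\begin{gather}
\int_{\{z\le Z\}}|\nabla v|^4\le CZ^2\int_{\{z\le2Z\}}|D^2v|^2,\label{L4}\\
\int_{\{z\le Z\}}|\nabla v|^2\le C\delta_0^2Z.\label{L2}
\end{gather}
\end{lemma}
\begin{proof}
With $\phi=(2Z-z)_+$, integration by parts gives
\[
\io\phi^2|\nabla v|^4=-\frac13\io\phi^3\,\nabla\cdot(|\nabla v|^2\nabla v)\le C\io\phi^3|\nabla v|^2|D^2v|.
\]
Thus $\io\phi^2|\nabla v|^4\le C\io\phi^4|D^2v|^2$, which implies \eqref{L4}. Next,
\[
\ddt\io\psi(z/Z)|\nabla v|^2=\io v_t\Bigl(\frac1Z\psi'(z/Z)|\nabla v|^2-2\psi(z/Z)\Delta v\Bigr).
\]
The integral on the left vanishes at $t_0$. By \eqref{mu} and \eqref{L4}, the space-time $L^2$ norms of the two factors on the right over $\{z\le2Z\}$ are at most $C\sqrt Z$ and $C\delta_0^2\sqrt Z$. This gives \eqref{L2}.
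\end{proof}

\section{Estimates with singular weights}\label{s4}
When $\delta=\delta_0$, \eqref{L2} bounds the Dirichlet integral over $\{z\le\delta\}$ by $C\delta^3$. The aim of this section is Lemma \ref{slow}, which provides a substitute when $\delta<\delta_0$. We assume $\delta<\delta_0$ in the first two lemmas.

Let $\Theta:\mathbb R\to(0,1]$ be smooth, with
\begin{equation}\label{Theta}
|\Theta'|\le\delta^2\Theta,\qquad\int_{\mathbb R}\Theta\le\pi\delta^{-3}.
\end{equation}
Put $\vartheta(s)=\Theta(\log s)$ and $\vartheta(0)=0$. Define $F$ and $\eta$ by $F(0)=\eta(0)=0$ and
\[
F'(s)=\vartheta(s),\qquad\eta'(s)=\int_{-\infty}^{\log s}\Theta.
\]
These functions replace $s$ and $s\log s$, with the advantage that $\eta'$ is bounded. The map $p\mapsto F(|p|^2)$ is $C^2$, and \eqref{Theta} gives
\begin{equation}\label{F}
|s\vartheta-F|\le\delta^2F,\qquad s|F''|\le\delta^2\vartheta,\qquad s\eta''=\vartheta,\qquad 0\le\eta'\le\pi\delta^{-3}.
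\end{equation}
Let $\alpha=\frac85$ and $y=|\nabla v|^2$. For $K\in G$ we use the weight
\[
w=w_K(v)=\zeta^{-\alpha}\psi(\zeta/h),\qquad\zeta=K+\delta-v.
\]
Primes on $w$ denote derivatives with respect to $v$. For $t\in[t_0,T_K]$ we have $\zeta\ge\delta$ and $w'\ge0$, and $w$ vanishes where $z\ge2h$. Finally, put
\[
f(t)=1+\int_{\{K_*-5h\le v\le K_*\}}\bigl(u^2+u\chi(v)y+|D^2v|^2\bigr).
\]
By \eqref{mu} for $K_*$, we have $\int_{t_0}^{t^*}f\le C$.

\begin{lemma}\label{grad}
For $K\in G$ and $t\in[t_0,T_K]$,
\[
\ddt\io wF(y)\le2\io w\vartheta(y)\nabla u\cdot\nabla v+C\io wF(y)+Ch^{-2}f(t).
\]
\end{lemma}
\begin{proof}
In this proof $F$ and $\vartheta$ are evaluated at $y$. Since $y_t-\Delta y=-2|D^2v|^2+2\nabla v\cdot\nabla(u-v)$,
\begin{align*}
(\partial_t-\Delta)(wF)={}&w'F(u-v)+2w\vartheta\nabla v\cdot\nabla(u-v)\\
&-2w\vartheta|D^2v|^2-w''Fy-2w'\vartheta\nabla v\cdot\nabla y-wF''|\nabla y|^2.
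\end{align*}
We integrate over $\Omega$, drop the nonpositive terms $-w'Fv$ and $-2w\vartheta y$, and add $\frac{11}{20}\io\nabla\cdot(w'F\nabla v)=0$. The result is
\begin{equation}\label{g1}
\ddt\io wF\le2\io w\vartheta\nabla u\cdot\nabla v+\io uw'F+\int_{\partial\Omega}w\vartheta\,\partial_\nu y+\io\mathcal R,
\end{equation}
where
\[
\mathcal R=-2w\vartheta|D^2v|^2-\tfrac9{20}w''Fy-\tfrac{29}{20}w'\vartheta\nabla v\cdot\nabla y+\tfrac{11}{20}w'F\Delta v-wF''|\nabla y|^2.
\]
On the support of $w$ we have $uw'F\le C\delta^{-2.6}uy\le u\chi(v)y$, so the second integral on the right of \eqref{g1} is at most $f$. By \eqref{trace} and \eqref{F}, the boundary integral is at most $C\io(wF+|\nabla(wF)|)$.

It remains to estimate $\mathcal R+C|\nabla(wF)|$, which vanishes where $\nabla v=0$. Consider a point with $\zeta\le h$ and $\nabla v\ne0$. Choose coordinates with $\nabla v$ parallel to the first axis, so that $\nabla v\cdot\nabla y=2yv_{11}$, and put $q=y/\zeta$. By \eqref{F}, up to an error of at most $C\delta^2w\vartheta(|D^2v|^2+q^2)$, the quantity $\mathcal R$ equals
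\begin{align*}
&-2w\vartheta\bigl(|D^2v|^2+1.88\,qv_{11}-0.44\,qv_{22}+0.936\,q^2\bigr)\\
&\qquad=-2w\vartheta\bigl((v_{11}+0.94\,q)^2+(v_{22}-0.22\,q)^2+2v_{12}^2+0.004\,q^2\bigr).
\end{align*}
Hence $\mathcal R\le-cw\vartheta(|D^2v|^2+q^2)$. Since $|\nabla(wF)|\le Cw\vartheta\sqrt y\,(q+|D^2v|)$, Young's inequality gives $\mathcal R+C|\nabla(wF)|\le CwF$ at this point.

Where $h\le\zeta\le2h$, we have
\[
|\mathcal R|+|\nabla(wF)|\le Ch^{-\alpha}\bigl(1+|D^2v|^2+h^{-2}y^2\bigr).
\]
By \eqref{L4} with $Z=2h$, the integral over this region is at most $Ch^{-2}f$.
\end{proof}

The term containing $\nabla u$ is now cancelled by an entropy with the same weight.

\begin{lemma}\label{energy}
For $K\in G$ and $t\in[t_0,T_K]$, the functional
\[
E_K(t)=\io w_K(v)\Bigl(F(y)+\frac2{\Lambda_K}\eta(u)\Bigr)
\]
satisfies $E_K'\le CE_K+Ch^{-2}f$.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_K$ and $\chi=\chi(v)$. The equations give
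\begin{align*}
\ddt\io w\eta(u)+\io w\vartheta(u)\Bigl(\frac{|\nabla u|^2}u+\chi\nabla u\cdot\nabla v\Bigr)
={}&\io\eta(u)\bigl(w'(u-v+2\Delta v)+w''y\bigr)\\
&+\io\eta'(u)\Bigl(w\bigl(au-\tfrac b\lambda u^2\bigr)-w'u\chi y\Bigr).
\end{align*}
We have $\eta(u)\le\pi\delta^{-3}u$ and $w+|w'|+|w''|\le C\delta^{-3.6}$. Dropping nonpositive terms and using \eqref{L4}, we bound the right side by $C\delta^{-6.6}f\le\Lambda f$. We multiply by $2/\Lambda$ and add the inequality of Lemma \ref{grad}. By Young's inequality and $\vartheta\le1$, the terms containing $\nabla u$ satisfy
\begin{equation}\label{mis}
2w\vartheta(u)\Bigl[\Bigl(\frac{\vartheta(y)}{\vartheta(u)}-\frac\chi\Lambda\Bigr)\nabla u\cdot\nabla v-\frac{|\nabla u|^2}{\Lambda u}\Bigr]
\le w\Lambda uy\Bigl[\Bigl(\frac{\vartheta(y)}{\vartheta(u)}-1\Bigr)^2+\Bigl(\frac\chi\Lambda-1\Bigr)^2\Bigr].
\end{equation}
By \eqref{chi} with $C=0$ and the bound $wz^2\le C$, the second square contributes at most $Ch^{-2}u\chi y$.

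For the first square we may assume $y>0$. Put $\xi=|\log(y/u)|$. By \eqref{Theta},
\[
|\vartheta(y)/\vartheta(u)-1|\le e^{\delta^2\xi}-1.
\]
If $\xi\le1/\delta$, the contribution is at most $4\delta^{2-\alpha}\Lambda uy\le Cu\chi y$. If $\xi>1/\delta$, we use $uy\le e^{-\xi}(u^2+y^2)$ and obtain the bound $2\delta^{-12}e^{-1/(2\delta)}(u^2+y^2)\le u^2+y^2$. By \eqref{L4}, the integral of the right side of \eqref{mis} is therefore at most $Ch^{-2}f$.
\end{proof}

\begin{lemma}\label{slow}
Whether or not $\delta<\delta_0$, there is $K\in G$ such that for all $t\in[t_0,T_K]$ and all $\sigma\in\mathbb R$,
\begin{equation}\label{small}
\int_{\{v>K-\delta,\ |\log|\nabla v|^2-\sigma|\le\delta^{-2}\}}|\nabla v(\cdot,t)|^2\le\delta^{2.59}.
\end{equation}
\end{lemma}
\begin{proof}
For $\delta=\delta_0$ this follows from \eqref{L2}. Let $\delta<\delta_0$, and let $K_1<\dots<K_M$ be a maximal subset of $G$ with mutual distances at least $\delta$. Then $h/(4\delta)\le M\le1/\delta$.

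Suppose that for every $i$ the bound \eqref{small} fails for $K_i$, with some $t_i\in[t_0,T_{K_i}]$ and some $\sigma_i$. For $i\ge2$ we have $\max v(\cdot,t_i)>K_i-\delta\ge K_{i-1}$, and so $t_i>T_{K_{i-1}}\ge t_{i-1}$. Choose
\[
\Theta=\frac\Sigma{1+\Sigma},\qquad\Sigma(\sigma)=\sum_{i=1}^M\operatorname{sech}\bigl(\delta^2(\sigma-\sigma_i)\bigr).
\]
Then \eqref{Theta} holds. Where $|\log y-\sigma_i|\le\delta^{-2}$ we have $\vartheta(y)\ge\frac13$, and hence $F(y)\ge y/6$.

We follow $E_{K_i}$ on $[t_{i-1},t_i]$ and pass to the next level at time $t_i$. At that time $w_{K_{i+1}}\le w_{K_i}$ everywhere. On $\{v>K_i-\delta\}$,
\[
w_{K_i}-w_{K_{i+1}}\ge(2^{-\alpha}-3^{-\alpha})\delta^{-\alpha}.
\]
By \eqref{mass} and \eqref{F}, the entropy part of $E_{K_{i+1}}$ is at most $C\delta^{10-3-\alpha}\le C\delta^5$. Therefore
\[
E_{K_i}(t_i)-E_{K_{i+1}}(t_i)\ge c\delta^{2.59-\alpha}=c\delta^{0.99}\quad(i<M),\qquad E_{K_M}(t_M)\ge c\delta^{0.99}.
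\]
Also $E_{K_1}(t_0)=0$ and $t_M-t_0\le1$. We multiply the inequality of Lemma \ref{energy} by $e^{-C(t-t_0)}$, integrate over each $[t_{i-1},t_i]$, and sum. This gives $M\delta^{0.99}\le Ch^{-2}$. Thus $\delta^{-0.01}\le Ch^{-3}=C\delta^{-0.006}$, which is false for small $\delta_0$.
\end{proof}

\section{Estimates near a maximum point}\label{s5}
Fix the level $K$ from Lemma \ref{slow}, and write $T=T_K$ and $\Lambda=\Lambda_K$. Choose $x_0\in\overline\Omega$ with $v(x_0,T)=K$. From now on, $B_r$ and $Q_r$ refer to this point.

\begin{lemma}\label{local}
Let $0<s\le r_\Omega$ and $\kappa>0$, and put
\[
\varphi=\psi(2|x-x_0|/s),\qquad\ell=\log(1+u/\kappa),\qquad H=(u+\kappa)\ell-u.
\]
At any time $t\in[t_0,T]$ at which $z\le2h$ on $B_s$,
\begin{align*}
\ddt\io\varphi^2\Bigl(\frac H\Lambda+\frac{|\nabla v|^2}2\Bigr)+\frac14\io\varphi^2|D^2v|^2
\le{}&\int_{B_s}\frac{(\chi(v)-\Lambda)^2}\Lambda u|\nabla v|^2+\frac Cs\int_{B_s\setminus B_{s/2}}\ell u|\nabla v|\\
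&+\frac C{s^2}\int_{B_s}\Bigl(|\nabla v|^2+\frac{u(1+\ell^2)}\Lambda\Bigr)+C\kappa\int_{B_s}u.
\end{align*}
\end{lemma}
\begin{proof}
Write $\chi=\chi(v)$. Since $\partial_uH=\ell\ge0$, the cell equation gives
\[
\ddt\io\varphi^2H\le-\io(\nabla u+u\chi\nabla v)\cdot\Bigl(\varphi^2\frac{\nabla u}{u+\kappa}+2\varphi\ell\nabla\varphi\Bigr)+a\io\varphi^2\ell u.
\]
In the term containing $\chi\nabla u\cdot\nabla v$, we split $\chi=\Lambda+(\chi-\Lambda)$ and use $\frac u{u+\kappa}\nabla u=\nabla(u-\kappa\ell)$. The part with $\chi-\Lambda$ and the term with $\nabla u\cdot\nabla\varphi$ are estimated by Young's inequality, each against half of $\io\varphi^2|\nabla u|^2/(u+\kappa)$. Since $\kappa\ell^2\le u$ and $\chi\le2\Lambda$, we obtain
\begin{align}\label{l1}
\frac1\Lambda\ddt\io\varphi^2H\le{}&-\io\varphi^2\nabla(u-\kappa\ell)\cdot\nabla v+\int_{B_s}\frac{(\chi-\Lambda)^2}\Lambda u|\nabla v|^2\notag\\
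&+\frac C{\Lambda s^2}\int_{B_s}u(1+\ell^2)+\frac Cs\int_{B_s\setminus B_{s/2}}\ell u|\nabla v|.
\end{align}
The signal equation, \eqref{trace} and Young's inequality give
\begin{align}\label{l2}
\frac12\ddt\io\varphi^2|\nabla v|^2
&=\io\varphi^2\bigl(\nabla(u-v)\cdot\nabla v-|D^2v|^2\bigr)-2\io\varphi\nabla\varphi\cdot D^2v\nabla v+\frac12\int_{\partial\Omega}\varphi^2\partial_\nu|\nabla v|^2\notag\\
&\le\io\varphi^2\nabla u\cdot\nabla v-\frac12\io\varphi^2|D^2v|^2+\frac C{s^2}\int_{B_s}|\nabla v|^2.
\end{align}
The terms with $\nabla u\cdot\nabla v$ cancel in the sum of \eqref{l1} and \eqref{l2}. For the remaining term we use $\kappa^2\ell^2\le\kappa u$:
\[
\kappa\io\varphi^2\nabla\ell\cdot\nabla v=-\kappa\io\ell\,\nabla\cdot(\varphi^2\nabla v)\le\frac14\io\varphi^2|D^2v|^2+\frac C{s^2}\int_{B_s}|\nabla v|^2+C\kappa\int_{B_s}u.\qedhere
\]
\end{proof}

We apply this inequality on cylinders that are much shorter in time than parabolic ones. This reduces the flux of entropy through their sides.

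\begin{lemma}\label{decay}
Let $0<\omega\le\sqrt\delta$ and $0<r\le r_\Omega$, with $T-r^2\ge t_0$. If $z\le\omega$ on $Q_r$, then
\[
\sup_{T-r'^2\le t\le T}\int_{B_{r'}}|\nabla v|^2\le\omega^{2.59},\qquad\text{where }r'=r\exp(-\omega^{-0.56}).
\]
\end{lemma}
\begin{proof}
Put $N=\lceil\omega^{-0.55}\rceil$ and $P=N^{0.95}$. For $0<\rho\le r$ let
\[
Y(\rho)=\sup_{T-\rho^2\le t\le T}\int_{B_\rho}\Bigl(|\nabla v|^2+\frac N\Lambda u\Bigr)+\iint_{Q_\rho}|D^2v|^2.
\]
By \eqref{mass}, \eqref{mu} and \eqref{L2}, we have $Y(r)\le CN$. We claim that
\begin{equation}\label{contract}
Y(4^{-N}\rho)\le C\omega^{0.01}Y(\rho)+C\omega^{2.595}\qquad(0<\rho\le r).
\end{equation}
Applying \eqref{contract} $400$ times gives $Y(4^{-400N}r)\le C\omega^4N+C\omega^{2.595}\le\omega^{2.59}$. Since $4^{-400N}r\ge r'$, the lemma follows. To prove the claim, fix $\rho$ and write $Y=Y(\rho)$.

\emph{Step 1. Choice of a cylinder.} By \eqref{mu}, \eqref{L4}, the second inequality in \eqref{chi}, and \eqref{Lad},
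\begin{equation}\label{d0}
\iint_{Q_\rho}u^2\le C\omega,\qquad\Lambda\iint_{Q_\rho}u|\nabla v|^2\le C\omega,\qquad\iint_{Q_\rho}|\nabla v|^4\le CY^2.
\end{equation}
The last inequality in \eqref{chi} and the bound $h^{-2}\le\omega^{-0.008}$ then give
\begin{equation}\label{d1}
\iint_{Q_\rho}\frac{(\chi(v)-\Lambda)^2}\Lambda u|\nabla v|^2\le\Bigl(C+\frac{2\omega^2\Lambda}{h^2}\Bigr)\iint_{Q_\rho}u|\nabla v|^2\le C\sqrt\omega\,Y+C\omega^{2.99}.
\end{equation}
As $s$ runs through the radii $2^{-i}\rho$, $1\le i\le N$, the annuli $B_s\setminus B_{s/2}$ are disjoint. So are the intervals $[T-\tau_s,T-\tau_s/2]$, where $\tau_s=s^2/P$. By \eqref{d0} we can choose one such $s$, and then $t_*\in[T-\tau_s,T-\tau_s/2]$, such that
\begin{equation}\label{d2}
\Lambda\int_{t_*}^T\!\!\int_{B_s\setminus B_{s/2}}u|\nabla v|^2\le\frac{C\omega}N,\qquad\int_{B_s}|\nabla v(t_*)|^4\le\frac{CY^2}{N\tau_s},\qquad\int_{B_s}u(t_*)^2\le\frac C{\tau_s}.
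\end{equation}
In particular $\int_{B_s}|\nabla v(t_*)|^2\le CY\sqrt{P/N}$.

\emph{Step 2. The energy bound.} Use Lemma \ref{local} with this $s$ and $\kappa=\omega^{10}s^{-2}$. Distinguishing whether $u\le\omega^{-10}s^{-2}$ or not, we find
\[
u(1+\ell^2)\le C(\log\omega)^2(u+\omega^{10}s^2u^2).
\]
Since $0\le H\le u\ell$ and $\Lambda\ge1$, it follows from \eqref{d0} and \eqref{d2} that
\begin{equation}\label{d3}
\frac1\Lambda\int_{B_s}H(t_*)+\frac1{\Lambda\tau_s}\int_{t_*}^T\!\!\int_{B_s}u(1+\ell^2)\le C(\log\omega)^2\Bigl(\frac YN+\omega^{10}P\Bigr).
\end{equation}
On the annulus we use
\[
\frac1s\ell u|\nabla v|\le\frac\Lambda{P^2}u|\nabla v|^2+\frac P{\Lambda\tau_s}u\ell^2.
\]
The time integrals of $s^{-2}\int_{B_s}|\nabla v|^2$ and $\kappa\int_{B_s}u$ over $[t_*,T]$ are at most $Y/P$ and $C\omega^{10}$. Integrating Lemma \ref{local} from $t_*$ and inserting \eqref{d1}--\eqref{d3}, we obtain
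\begin{align}\label{d4}
&\sup_{t_*\le t\le T}\int_{B_{s/2}}\Bigl(\frac H\Lambda+|\nabla v|^2\Bigr)+\int_{t_*}^T\!\!\int_{B_{s/2}}|D^2v|^2\notag\\
&\quad\le C\Bigl(\sqrt{\frac PN}+\frac1P+\sqrt\omega+\frac PN(\log\omega)^2\Bigr)Y+C\Bigl(\omega^{2.99}+\frac\omega{NP^2}+\omega^{10}P^2(\log\omega)^2\Bigr)\notag\\
&\quad\le C\omega^{0.01}Y+C\omega^{2.595}.
\end{align}
Here we used $\sqrt{P/N}=N^{-0.025}\le\omega^{0.01}$ and $NP^2=N^{2.9}\ge\omega^{-1.595}$.

\emph{Step 3. The mass bound.} Let $\rho'=4^{-N}\rho\le2^{-N}s$. Then $Q_{\rho'}\subset B_{s/2}\times[t_*,T]$. Where $u\ge2^Ns^{-2}$ we have $H\ge u(\ell-1)\ge cNu$. Hence
\[
\frac N\Lambda\int_{B_{\rho'}}u\le\pi N2^{-N}+\frac C\Lambda\int_{B_{s/2}}H.
\]
Together with \eqref{d4}, this proves \eqref{contract}.
\end{proof}

\section{Proof of the main theorem}\label{s6}
Put $\hat z=\min\{z,\delta\}$, and let $m(r,t)=\fint_{B_r}\hat z(\cdot,t)$ for $0<r\le r_\Omega$ and $t\in[t_0,T]$. If $m(r,t)\le\frac34\delta$, then $z<\delta$ on at least a quarter of $B_r$. By \eqref{mass} and the choice of a large $k$,
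\begin{equation}\label{radius}
m(r,t)\le\tfrac34\delta\quad\Longrightarrow\quad r\le C\lambda^{-1}<r_\Omega.
\end{equation}
On the other hand, $m(r,T)\to0$ as $r\to0$. For $j\ge1$ we may therefore define
\[
\omega_j=2^{-j}\delta,\qquad r_j=\min\{r>0:m(r,T)=\omega_j\},\qquad R_j=\min\{r_j\omega_j^{-2},r_\Omega\}.
\]
The radii $r_j$ decrease. Let $I_j=[T-4r_j^2,T]\cap[t_0,T]$. We shall prove by induction that
\begin{equation}\label{ind}
\int_{B_{R_j}\cap\{r_j|\nabla\hat z|\le e^{1/\omega_j}\}}|\nabla\hat z(\cdot,t)|^2\le\omega_j^{2.58}\qquad(t\in I_j).
\end{equation}

\begin{lemma}\label{step}
If \eqref{ind} holds for some $j$, then
\[
r_{j+1}\le r_j\exp(-\omega_j^{-0.57}),\qquad T-4r_j^2>t_0,\qquad z\le C\omega_j\ \text{ on }Q_{r_j}.
\]
\end{lemma}
\begin{proof}
We omit the index $j$ and put $\rho_0=r\exp(-\omega^{-0.57})$. Fix $t\in I$. On $B_R$ write $\nabla\hat z=X_1+X_2$, where $X_1$ is the part integrated in \eqref{ind}. Then $\|X_1\|_{L^2}\le\omega^{1.29}$. By \eqref{L2} we have $\|X_2\|_{L^2}\le C$, and so for $p\in\{1,\frac74\}$,
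\begin{equation}\label{X2}
\rho_0^{p-2}\int_{B_R}|X_2|^p\le C\Bigl(\frac{re^{-1/\omega}}{\rho_0}\Bigr)^{2-p}\le\omega^4.
\end{equation}

\emph{The averages.} Let $\rho,\rho'\in[\rho_0,R]$. Summing \eqref{SP} with $p=1$ over dyadic radii, and then using the Cauchy--Schwarz inequality for $X_1$ and \eqref{X2} for $X_2$, we get
\[
|m(\rho,t)-m(\rho',t)|\le C\int_{B_R}\frac{|\nabla\hat z|}{|x-x_0|+\rho_0}\le C\omega^{1.29}\Bigl(1+\log\frac R{\rho_0}\Bigr)^{1/2}+C\omega^4\le C\omega^{1.005}.
\]
Since $m(r,T)=\omega\le\delta/2$, this gives $m(R,T)\le\frac34\delta$. By \eqref{radius}, $R=r\omega^{-2}\le C\lambda^{-1}$. By \eqref{mu},
\[
|m(R,t)-m(R,T)|\le\frac{Cr}R\Bigl(\int_{t_0}^T\!\!\int_{\{z\le\delta\}}v_t^2\Bigr)^{1/2}\le C\omega^2.
\]
Consequently
\begin{equation}\label{flat}
|m(\rho,t)-\omega|\le\omega/4\qquad(\rho_0\le\rho\le R,\ t\in I).
\end{equation}
Since $r_{j+1}<r$ and $m(r_{j+1},T)=\omega/2$, we conclude that $r_{j+1}\le\rho_0$. Since $\hat z(\cdot,t_0)\equiv\delta\ge2\omega$, we also have $t_0\notin I$, that is, $T-4r^2>t_0$.

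\emph{The pointwise bound.} By \eqref{SP} with $q=14$, \eqref{ind} and \eqref{X2},
\[
\Bigl(\fint_{B_{2r}}|\hat z-m(2r,t)|^{14}\Bigr)^{1/14}\le C\omega^{1.29}.
\]
In view of \eqref{flat} and $\delta\ge2\omega$, this implies
\begin{equation}\label{frac}
\fint_{B_{2r}}\hat z^2\le C\omega^2,\qquad\frac{|B_{2r}\cap\{z\ge\delta\}|}{|B_{2r}|}\le C\omega^{0.29\cdot14}\le C\omega^4.
\end{equation}
To control the large values of $z$, let $\Psi=(1+\min\{z,\lambda/8\})^{1/3}$. Summing \eqref{L2} over dyadic values of $Z$ gives
\[
\io|\nabla\Psi|^2\le C\sum_{i\ge0}2^{-4i/3}2^i\le C.
\]
By \eqref{frac}, $\Psi\le2$ on at least half of $B_{2r}$. Hence \eqref{SP} gives $\fint_{B_{2r}}\Psi^{24}\le C$. Since $z\le\lambda^2$, we have $z\le64\Psi^6$, and so $\fint_{B_{2r}}z^4\le C$. By \eqref{frac} and the Cauchy--Schwarz inequality, $\fint_{B_{2r}}z^2\le C\omega^2$ for all $t\in I$. Finally, $z_t-\Delta z=v-u\le\lambda^2$ and $\lambda^2r^2\le C\omega^4$. Thus \eqref{moser} gives $z\le C\omega$ on $Q_r$.
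\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first verify \eqref{ind} for $j=1$. Since $2/\omega_1\le\delta^{-2}$, Lemma \ref{slow} with $\sigma=-2\log r_1$ bounds the integral over $\{e^{-1/\omega_1}\le r_1|\nabla\hat z|\le e^{1/\omega_1}\}$ by $\delta^{2.59}$. Smaller gradients contribute at most $\pi\omega_1^{-4}e^{-2/\omega_1}$. The sum is at most $\omega_1^{2.58}$.

Suppose that \eqref{ind} holds for $j$. By Lemma \ref{step}, we may apply Lemma \ref{decay} with $r=r_j$ and $\omega=C\omega_j$, where $C\ge1$. The radius $r'$ in that lemma satisfies
\[
r'\ge r_j\exp(-\omega_j^{-0.56})\ge r_j\exp(-\omega_j^{-0.57})\,\omega_{j+1}^{-2}\ge r_{j+1}\omega_{j+1}^{-2}.
\]
Hence $B_{R_{j+1}}\times I_{j+1}\subset Q_{r'}$. Since $(C\omega_j)^{2.59}\le\omega_{j+1}^{2.58}$, we obtain \eqref{ind} for $j+1$. The smallness required of $\delta_0$ does not depend on $j$.

Lemma \ref{step} therefore applies for every $j$. Let $L$ be the Lipschitz constant of $v(\cdot,T)$, which is finite because $0<T<T_{\max}$. As $z(x_0,T)=0$,
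\[
\frac{\omega_j}2=m(r_{j+1},T)\le Lr_{j+1}\le L\exp(-\omega_j^{-0.57})\qquad\text{for all }j\ge1.
\]
This is impossible, since $\omega_j\to0$. The assumption made in Section \ref{s3} is thus false.

We return to the original variables, in which $v$ is now known to be bounded on $\Omega\times(0,T_{\max})$. Choose a bounded function $0\le\tilde\chi\in C^2([0,\infty))$ that equals $\chi$ on $[0,1+\sup v]$. By Lemma \ref{known}, the problem with sensitivity $\tilde\chi$ has a global solution satisfying \eqref{bounded}. By uniqueness, it coincides with $(u,v)$ on $[0,T_{\max})$. If $T_{\max}$ were finite, this solution would continue $(u,v)$ as a solution of \eqref{model} beyond $T_{\max}$. Hence $T_{\max}=\infty$, and \eqref{bounded} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $A=\max\{1,C\}$. On $\{\chi(s)>Ae^{bs}\}$ we have $\chi>1$ and $g_A'=\theta g_A(b-\chi'/\chi)$, and elsewhere $g_A'=0$ almost everywhere. Since $0<g_A\le1$, for any interval $I$ and either choice of sign,
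\begin{equation}\label{var}
\int_I|g_A'|\le1+2\int_I(g_A')_\pm.
\end{equation}
In case (i), $g_A=1$ on $[k_j,k_j+1]$. In cases (ii) and (iii), one of $(g_A')_\pm$ is at most $b+2Ce^{bs}$ on the whole interval, and we use \eqref{var}. In case (iv), on each subinterval either $g_A'\le b$ or $g_A'\ge0$, so each contributes at most $1+2b$ by \eqref{var}. In all cases $\int_{k_j}^{k_j+1}|g_A'|=O(e^{bk_j})$, which gives \eqref{hyp}.
\end{proof}

\end{document}
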